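# The exact threshold of energy localization in long β-Fermi–Pasta–Ulam chains

Claude

*Autonomous unpublished manuscript*

## Abstract

A periodic β-FPU chain can be excited near the zone boundary so that 95% of its energy lies in one half. A three-mode analysis by Manevitch and Smirnov predicts complete energy exchange between the halves up to 16/9 times the instability threshold of the π-mode. We keep all the modes and determine the true threshold for long chains. It is defined by one scalar differential equation and lies between 1.40 and 1.41 times the instability threshold. Below it, apart from at most countably many excitation levels, the exchange is complete to any prescribed accuracy. Above it, complete exchange is forbidden for times of order $N^3$, where $N$ is the number of particles and the beating time is of order $N^2$. The obstruction is the sign of an eigenvalue of a self-adjoint operator. The value 16/9 survives as the level at which an energy barrier appears, and we prove that this barrier persists in the full chain.

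## 1 Introduction

The zone-boundary mode (π-mode) of a β-FPU chain of $N$ particles and energy $X/N$ loses stability at $X_c=\pi^2/3\beta$ when $N$ is large. Manevitch and Smirnov [1] observed that this instability does not by itself confine the energy. They combined the π-mode and its two neighbours into two "effective particles", one for each half of the chain, and followed the limiting phase trajectory that starts with only one of them excited. In that truncation the energy passes entirely to the other effective particle until $X$ reaches $\frac{16}{9}X_c$. The method was later extended to asymmetric, Klein–Gordon and dimer chains [2, 3].

The discarded modes, however, do not become negligible as $N$ grows. The limiting equation is the focusing nonlinear Schrödinger equation (NLS) on a circle [4, 5]. For small even perturbations of its plane wave, it is well known that an imaginary double point of the Zakharov–Shabat spectrum splits into a "gap" or a "cross", and that the resulting hump stays in place or alternates between two positions [6, 7]. The recurrence of small perturbations is described in [8]. An effective particle is far from the plane wave, and to our knowledge its threshold has not been determined either for the NLS or for the full chain.

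Our first goal is to find this threshold and to prove that the dynamics differs on its two sides. Our second goal is to control the chain itself far beyond the NLS time scale, and to bound the energy that can leave the excited half.

Several tools come from earlier work. These are the Birkhoff coordinates of [9, 10], the monodromy argument of [11], and the ground states of [12]. The use of the Floquet discriminant to follow a perturbed NLS goes back to [6]. The use of an almost conserved action together with the energy goes back to [13].

## 2 The model

Let $N$ be even and $\beta>0$. We study the periodic chain

$$H_0=\sum_{j=1}^N E_j,\qquad E_j=\tfrac12p_j^2+\tfrac12r_j^2+\tfrac\beta4r_j^4,\qquad r_j=q_{j+1}-q_j,$$

with zero total momentum. Put $h=2\pi/N$, $\gamma=2h^2/3$ and $\varepsilon^2=\gamma/\beta$. Every state has a unique envelope $v(x)=\sum_{|k|<N/2}v_ke^{ikx}$ such that

$$r_j=(-1)^j\varepsilon\operatorname{Re}v(jh),\qquad p_j=(-1)^j\varepsilon\operatorname{Im}v(jh-h/2).$$

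The equations of motion are exactly

$$\dot v=i\Omega(v+\gamma y^3),\qquad y=\operatorname{Re}v. \tag{1}$$

Here $\Omega$ multiplies the $k$-th Fourier coefficient by $\Omega_k=2\cos(kh/2)$, and $y^3$ is replaced by its trigonometric interpolant on the grid $x=jh$. Equation (1) preserves evenness in $x$.

The effective particle of [1], centred on a bond, is the initial state

$$u_0=a(1+\sqrt2\cos x),\qquad a>0. \tag{2}$$

Its harmonic energy $X/N$ is shared equally between the π-mode and the neighbouring pair, and

$$X=8a^2X_c .$$

The other effective particle is $Su_0$, where $Su(x)=u(x+\pi)$. We measure the exchange by the distance to this state and by the fraction of energy in the far half:

$$d(t)=\min_\alpha\|v(t)-e^{i\alpha}Su_0\|_\infty,\qquad F(t)=H_0^{-1}\sum_{N/4<j\le3N/4}E_j .$$

As $N\to\infty$, the value of $F$ tends to $\frac12-\frac{\sqrt2}{\pi}<0.05$ at $u_0$, and to $\frac12+\frac{\sqrt2}{\pi}>0.95$ at $Su_0$.

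In the variables $u=e^{-2it}v$ and $\tau=h^2t/4$, the limit of (1) is

$$iu_\tau+u_{xx}+2|u|^2u=0. \tag{3}$$

Write $\langle\cdot\rangle$ for the mean over the circle. Equation (3) conserves $\langle|u|^2\rangle$ and $\mathcal H(u)=\langle|u_x|^2-|u|^4\rangle$. It also conserves the discriminant $\Delta(\kappa,u)$, the trace of the monodromy matrix of the Zakharov–Shabat system

$$w'=\begin{pmatrix}\kappa&u\\-\bar u&-\kappa\end{pmatrix}w. \tag{4}$$

Appendix A proves the following facts about the solution of the **chain** with initial state (2). The constants depend on $a$ but not on $N$.

- **(E1)** For large $N$ and $0\le t\le c_0N^3$,
$$\|u\|_{H^1}\le C,\qquad \langle|u|^2\rangle=2a^2+O(h^2),\qquad \mathcal H(u)\le\mathcal H(u_0)+C(h+h^3t).$$
- **(E2)** On the same interval, $|\Delta(\kappa,u)-\Delta(\kappa,u_0)|\le C_\kappa(h+h^3t)$ for each fixed $\kappa$.
- **(E3)** On bounded intervals of $\tau$, $u$ converges uniformly to the solution of (3) as $N\to\infty$.

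By (E1), $u$ is uniformly Hölder continuous with exponent $1/2$. Therefore

$$F=\frac{\int_{\pi/2}^{\pi}|u|^2dx}{\int_0^\pi|u|^2dx}+O(h^{1/2}). \tag{5}$$

## 3 The spectral description

### 3.1 The threshold

For real $\kappa$ and a real even function $\rho$, solve

$$\theta'=\rho(x)-\kappa\cos2\theta,\qquad\theta(0)=0, \tag{6}$$

and put $\Theta(\kappa,\rho)=\theta(\pi)$. We abbreviate $\Theta(\kappa,u_0)$ to $\Theta(\kappa)$. Define

$$a_*=\min\{a>0:\ \Theta(\kappa)=\pi/2\text{ for some real }\kappa\},\qquad X_*=8a_*^2X_c. \tag{7}$$

**Theorem.** *The threshold satisfies $1.40\,X_c<X_*<1.41\,X_c$. The chain started from (2) has the following properties.*

*(a) For all but at most countably many $X\in(0,X_*)$, and for every $\eta>0$, there is $T$ such that*
$$d(TN^2)<\eta\quad\text{and}\quad F(TN^2)>0.95$$
*for all sufficiently large $N$.*

*(b) For every $X>X_*$ there is $c>0$ such that, for all sufficiently large $N$,*
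$$d(t)\ge c\qquad\text{for }0\le t\le cN^3.$$

*(c) On the interval in (b) one also has*
$$F(t)<\tfrac23\quad\text{if }X_*<X\le\tfrac{16}9X_c,\qquad F(t)<\tfrac12\quad\text{if }\tfrac{16}9X_c<X<4X_c.$$

Call a real number $\kappa$ *confining* if

$$\Theta(\kappa)>\pi/2>\Theta(-\kappa)\quad\text{and}\quad\Delta(\kappa,u_0)\ne-2. \tag{8}$$

Put $O_a=\{\kappa:\Theta(\kappa)>\pi/2\}$. We use four facts about the initial state, proved in Appendices B and C.

- **(S1)** For $a_*<a\le1/2$, the set $O_a$ is nonempty and increases with $a$. All its points are confining.
- **(S2)** A confining $\kappa$ exists for every $a>1/2$.
- **(S3)** For $0<a<a_*$, all complex zeros of $\Delta(\cdot,u_0)^2-4$ are simple.
- **(S4)** One has $0.4184<a_*<0.4195$. Moreover $0.30\in O_{0.4195}\subset(0.27,\infty)$ and $0.44\in O_{0.433}$.

The bounds on $X_*$ follow from (S4).

### 3.2 Complete exchange below the threshold

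We use the following result of Kappeler and Topalov [10, Theorem 1.1, Corollary 1.1 and the remark on the NLS hierarchy]. The case of the zero potential is from [9], restated as Theorem 2.1 of [10].

*Suppose that a potential is zero, or that all zeros of its $\Delta^2-4$ are simple. Then it has a neighbourhood, invariant under (3) and under translations, with real-analytic canonical coordinates $(z_k)_{k\in\mathbb Z}$. They map the $H^1$ part of the neighbourhood diffeomorphically onto an open subset of the correspondingly weighted $\ell^2$ space. The Hamiltonians of the NLS hierarchy are analytic functions of the $|z_k|^2$. The chart at zero sends $0$ to $0$.*

Thus the flow (3) and translation by $s$ act as

$$z_k\mapsto e^{i\omega_k\tau}z_k,\qquad z_k\mapsto e^{i\nu_ks}z_k.$$

By (S3), the segment $0\le a<a_*$ is covered by open intervals, on each of which $u_0$ lies in one chart. On such an interval $z_k$, $\omega_k$ and $\nu_k$ are analytic in $a$. Discard the indices with $z_k\equiv0$. The remaining $\nu_k$ are constant integers, because translation by $2\pi$ is the identity.

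Call $a$ *exceptional* if $Su_0$ is not in the $H^1$ closure of the forward NLS orbit of $u_0$. By Kronecker's theorem, this happens exactly when there is a finitely supported integer vector $n$ such that

$$n\cdot\omega(a)=0,\qquad n\cdot\nu\ \text{is odd},\qquad z_k(a)\neq0\ \text{whenever }n_k\ne0. \tag{9}$$

There are countably many vectors $n$. If an interval contains uncountably many exceptional points, one $n$ serves for uncountably many of them. Then $n\cdot\omega\equiv0$ by analyticity, and (9) holds off a discrete set.

So on each interval the exceptional set is either countable or has countable complement. Overlapping intervals must fall in the same case.

Consider the interval containing $a=0$. The differential of the chart at zero diagonalizes the linear flows $e^{i\tau\partial_x^2}$ and $e^{s\partial_x}$, so $\omega_k(0)=\pm\nu_k^2$. Hence

$$n\cdot\omega(0)\equiv n\cdot\nu\pmod 2 .$$

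An odd integer is nonzero, so no relation (9) holds identically there. By connectedness, the exceptional set in $(0,a_*)$ is at most countable.

For any other $a<a_*$, choose a time $\tau_0$ at which the NLS solution is as close to $Su_0$ as needed. Then (E3) and (5) give part (a), with $T=\tau_0/\pi^2$.

### 3.3 Localization above the threshold

Fix a real $\kappa$. On functions with $f(x+2\pi)=-f(x)$, define

$$(Kf)(x)=\Big(\kappa-\frac d{dx}\Big)\big[f(-x)\big].$$

This operator is self-adjoint. Its eigenvalues are $\pm\sqrt{\kappa^2+n^2}$, with $n=\frac12,\frac32,\dots$. For an even complex $u$, put

$$A_uf=Kf-\bar u\bar f .$$

The operator $A_u$ is real-linear and self-adjoint for the product $\operatorname{Re}\langle\bar f_1f_2\rangle$.

We list the eigenvalues of any bounded symmetric perturbation of $K$ in nondecreasing order, with multiplicity. The labels depend continuously on the perturbation, and label 1 belongs to the first positive eigenvalue of $K$. By standard perturbation theory, each eigenvalue is monotone and 1-Lipschitz in the perturbation. Denote the eigenvalues of $A_u$ by $\mu_j(u)$. Denote those of $K-\rho$ on real functions by $\lambda_j(\kappa,\rho)$.

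**The initial sign.** Split a real eigenfunction of $K-\rho$ into its even and odd parts, and write them as $R\cos\theta$ and $R\sin\theta$. The eigenvalue equation becomes (6) with $\rho+\lambda$ in place of $\rho$. Antiperiodicity gives $\cos\theta(\pi)=0$. Since $\Theta$ increases with the potential and $|\Theta(\kappa,0)|<\pi/4$,

$$\lambda_j(\kappa,\rho)\ \text{has the sign of}\ (j-\tfrac12)\pi-\Theta(\kappa,\rho). \tag{10}$$

When $K-\rho$ is invertible, the label of its last negative eigenvalue is therefore $[\Theta/\pi]$, where the brackets denote the nearest integer.

Separating real and imaginary parts gives $A_\rho=(K-\rho)\oplus(K+\rho)$. Also $\Theta(\kappa,-\rho)=-\Theta(-\kappa,\rho)$. Hence the last negative eigenvalue of $A_{u_0}$ has label $[\Theta(\kappa)/\pi]-[\Theta(-\kappa)/\pi]$. For confining $\kappa$ this label is at least 1, so

$$\mu_1(u_0)<0 .$$

The invertibility needed here follows from (8) and the next step.

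**Conservation of the sign.** If $A_uf=0$, then $w(x)=(-\bar f(-x),f(x))$ is an antiperiodic solution of (4). So $A_u$ is invertible whenever $\Delta(\kappa,u)\neq-2$.

Let $a>a_*$, and take a confining $\kappa$ from (S1) or (S2). By (E2), $\Delta(\kappa,u(t))\ne-2$ for $t\le cN^3$, provided $c$ is small and $N$ is large. Consequently

$$\mu_1(u(t))<0\qquad(0\le t\le cN^3). \tag{11}$$

**The sign at the other effective particle.** Multiplication by $e^{-i\alpha/2}$ conjugates $A_u$ to $A_{e^{i\alpha}u}$. On antiperiodic functions $SK=-KS$, so $SA_uS^{-1}=-A_{-Su}$. These identities give $\mu_j(e^{i\alpha}Su)=-\mu_{1-j}(u)$. In particular,

$$\mu_1(e^{i\alpha}Su_0)=-\mu_0(u_0)\ge|\mu_1(u_0)|.$$

Comparing with (11) and using the Lipschitz property, we get $d(t)\ge|\mu_1(u_0)|$. This proves part (b).

### 3.4 The amount of energy transferred

**The range $a_*<a\le\sqrt2/3$.** This is the range $X_*<X\le\frac{16}9X_c$. Put $\rho=|u(t)|$. Since $\operatorname{Re}(uf^2)\le\rho|f|^2$, we have $K-\rho\le A_u$. On complex functions $K-\rho$ is two copies of the real operator. So (11) gives $\lambda_1(\kappa,\rho)<0$, that is,

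$$\Theta(\kappa,|u(t)|)>\pi/2. \tag{12}$$

This is a constraint on the energy distribution alone.

By (S1) and (S4), we may choose a confining $\kappa\ge\kappa_0$, with $\kappa_0$ taken from the table below. The constants $s_0$ and $b$ are auxiliary, and $b^2+1.6b\le\kappa_0^2$ in each row. The last column bounds

$$\Lambda=\kappa_0\sin2s_0+(1.6+b)(\tfrac\pi2-s_0)-\tfrac b4-0.32\pi .$$

| range of $a$ | $\kappa_0$ | $s_0$ | $b$ | $2\pi a^2<$ | $2\kappa_0\sin2s_0>$ | $\Lambda>$ |
|---|---|---|---|---|---|---|
| $(a_*,\,0.4195]$ | 0.27 | 0.38 | 0.044 | 1.106 | 0.372 | 1.127 |
| $[0.4195,\,0.433]$ | 0.30 | 0.36 | 0.054 | 1.179 | 0.395 | 1.181 |
| $[0.433,\,\sqrt2/3]$ | 0.44 | 0.28 | 0.113 | 1.397 | 0.467 | 1.411 |

Let $\theta$ solve (6) for this $\rho$, and put $M=\int_0^\pi\rho^2dx=2\pi a^2+O(h^2)$. From $\rho^2=(\theta'+\kappa\cos2\theta)^2\ge4\kappa\theta'\cos2\theta$ we obtain

$$\int_0^x\rho^2\ge2\kappa\sin2\theta(x). \tag{13}$$

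By (12), $\theta$ passes through $\pi/4$. Hence $\kappa\le M/2<0.8$.

Suppose that $s=\theta(\pi/2)<s_0$. Put $P=0.8+b\cos^22\theta$. Then $P^2\le0.64+\kappa^2\cos^22\theta$ and $\theta'^2\ge2P\theta'-P^2$. Therefore

$$\rho^2\ge2P\theta'+\kappa(\sin2\theta)'-0.64 .$$

Integrate from $x=\pi/2$ to the next point where $\theta=\pi/2$, which exists by (12). Adding (13) at $x=\pi/2$ gives

$$M\ge\kappa\sin2s+2\int_s^{\pi/2}P\,d\theta-0.32\pi .$$

The right side decreases with $s$, because $\kappa<0.8$. It is therefore at least $\Lambda$, which contradicts the table.

So $\theta$ reaches $s_0$ on $[0,\pi/2]$. Now (13) and the table give

$$\int_0^{\pi/2}\rho^2\ge2\kappa_0\sin2s_0>M/3,$$

with a margin independent of $N$. By (5), $F<2/3$.

**The range $4/9<m<1$, where $m=2a^2$.** This is the range $\frac{16}9X_c<X<4X_c$. We use [12, Section 3.2.1]: *among $\pi$-periodic functions with a prescribed mean square not exceeding 1, the constants minimize $\mathcal H$.*

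Since $u$ is even, its restriction to either half of the circle extends to a $\pi$-periodic $H^1$ function. Write the mean squares on the near and far halves as $m'+\delta$ and $m'-\delta$, where $m'=m+O(h^2)$. Whenever $m'+|\delta|\le1$, the cited result gives

$$\mathcal H(u)\ge-m'^2-\delta^2.$$

Direct calculation gives $\mathcal H(u_0)=m/2-17m^2/8$. So (E1) yields

$$\delta^2\ge\tfrac98m\big(m-\tfrac49\big)-C(h+h^3t). \tag{14}$$

Fix a positive $\delta_0$ smaller than $\delta(0)$, than $1-m$, and than $\big(\frac98m(m-\frac49)\big)^{1/2}$. For small $c$ and large $N$, (14) excludes $\delta=\delta_0$ when $t\le cN^3$. By continuity $\delta>\delta_0$ throughout, and (5) gives $F<1/2$. This completes the proof of the theorem. ∎

## 4 Discussion

In the slow time $\tau$, the modes $N/2\pm k$ are detuned by $k^2$, and the state (2) forces $\cos2x$ at order one. Increasing $N$ therefore does not improve the three-mode truncation.

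The truncation nevertheless gives $X_c$ correctly, because the first linear instability involves only $k=0,\pm1$. It also evaluates $\mathcal H(u_0)$ correctly. This is why $16/9$ reappears in (14): it is the level at which $u_0$ and the π-mode of the same mean square have equal $\mathcal H$. In the reduced phase plane of [1], this equality decides whether exchange is possible. The full envelope equation has further integrals, and they stop the exchange earlier.

The effective particle thus passes through three regimes.

1. Below $X_*$, at non-exceptional levels, more than 95% of the energy reaches the far half.
2. Between $X_*$ and $\frac{16}9X_c$, the truncation still predicts complete exchange. The sign of $\mu_1$ forbids it, and the far half holds less than two thirds of the energy for times of order $N^3$.
3. Between $\frac{16}9X_c$ and $4X_c$, the energy barrier keeps most of the energy in the excited half. Complete exchange remains forbidden at all higher levels.

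The result has limits. We do not know whether exceptional levels actually occur in part (a), and we make no claim at $X=X_*$. The required size of $N$ is not estimated, so the theorem does not address the chains of 8–10 particles simulated in [1]. The $N^3$ estimates use the exact reflection symmetry of (2), without which the excitation may travel along the chain.

## 5 Conclusion

For long β-FPU chains, the transition from complete energy exchange to localization occurs at the level (7), about 21% below the three-mode prediction. Below this level, a parity argument excludes the resonances that could prevent complete exchange, except possibly at countably many levels. Above it, a spectral sign separates the two effective particles, and the chain preserves this sign for a number of beating times proportional to $N$.

## Appendix A. The long-time estimates

Write $\langle\cdot\rangle_N$ for the mean over the grid. Put

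$$W_k^2=2/\Omega_k,\qquad \|v\|_*^2=\sum(1+k^2)W_k^2|v_k|^2 .$$

This norm controls $\|v\|_{H^1}$ and $\sum W_k|v_k|$. We first assume $\|v\|_*\le C_0$ and let all constants depend on $C_0$.

**The action.** The energy $\mathcal E=\langle|v|^2+\frac\gamma2y^4\rangle_N$ is conserved. By (1), the action $J=\sum W_k^2|v_k|^2$ satisfies

$$\dot J=4\gamma\langle y^3\operatorname{Im}v\rangle_N=\tfrac\gamma2\operatorname{Im}\langle v^4+2v^3\bar v\rangle_N. \tag{15}$$

Expand the last mean in Fourier monomials. Under the linear flow a monomial has frequency $D=\Omega_{k_1}+\Omega_{k_2}+\Omega_{k_3}\pm\Omega_{k_4}$. Let $D_0=6\pm2$ be its value at zero wave numbers. Call the monomial *remote* if all $|k_i|>N/4$.

The coefficients $v_k$ with $|k|>N/4$ have $\ell^2$ norm $O(h)$ and $\ell^1$ norm $O(h^{1/2})$. By Young's inequality, the remote monomials sum to $O(h^3)$.

For the other monomials we claim that $0<1/D\le C\prod_iW_{k_i}$. With the plus sign, $D\ge\sqrt2$. With the minus sign, write $\Omega_{k_i}=2\sin t_i$, where $t_i=\pi/2-|k_i|h/2$. Order the indices so that $t_1\ge t_2,t_3$. The relation $k_4\equiv k_1+k_2+k_3\pmod N$ gives $t_4\le t_1+t_2+t_3$. Since some $t_i\geq\pi/4$, we have $t_1\ge\pi/12$. Concavity of the sine gives

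$$\sin t_4-\sin t_1\le(t_2+t_3)\cos t_1\le t_1\cot t_1\,(\sin t_2+\sin t_3).$$

So $D\ge(1-\frac\pi{12}\cot\frac\pi{12})(\Omega_{k_2}+\Omega_{k_3})$, which proves the claim.

Divide each non-remote term of $\langle v^4+2v^3\bar v\rangle_N$ by $2D$, sum, and call the real part $B(v)$. Along the linear flow, the derivative of $\gamma B$ cancels the non-remote part of (15). Hence

$$\frac d{dt}(J+\gamma B)=\gamma^2\,dB(v)[i\Omega y^3]+O(h^5).$$

Compare $B$ with the local form

$$B_0=\operatorname{Re}\langle v^4/16+v^3\bar v/4\rangle_N=\langle y^4/2-3|v|^4/16\rangle_N.$$

Their coefficients differ by at most $Ch\max|k_i|\prod W_{k_i}$. For non-remote terms this follows from $|D-D_0|\le Ch\max|k_i|$. For remote terms it follows from $h|k_i|>\pi/2$. By Young's inequality, $B-B_0$ is a quartic form of norm $O(h)$ with respect to $\|\cdot\|_*$.

Since $\Omega_kW_k\le2$, we have $\|\Omega y^3\|_*\le C$. Also $(\Omega-2)y^3=O(h)$ in mean square on the grid. Thus

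$$dB(v)[i\Omega y^3]=dB_0(v)[2iy^3]+O(h)=\langle P_6(v)\rangle_N+O(h),$$

where $P_6$ is a real homogeneous sextic polynomial that is odd in $\operatorname{Im}v$.

The polynomial $P_6$ has zero mean on circles $|v|=\text{const}$. So there is a sextic $Q$ with $dQ(v)[2iv]=-P_6(v)$. As $\dot v=2iv+O(h)$ in mean square, we conclude that

$$\frac d{dt}\big(J+\gamma B+\gamma^2\langle Q\rangle_N\big)=O(h^5).$$

**Proof of (E1).** Define

$$\mathcal H_N=\frac8{h^2}(J+\gamma B_0-\mathcal E)=\frac8{h^2}\sum\Big(\sec\frac{kh}2-1\Big)|v_k|^2-\langle|v|^4\rangle_N .$$

The preceding estimates give $|\mathcal H_N(t)-\mathcal H_N(0)|\le C(h+h^3t)$.

The quadratic part of $\mathcal H_N$ is at least $\frac8{\pi^2}\sum k^2W_k^2|v_k|^2$. The quartic part is at most $C'(1+\|v_x\|_{L^2})$, where $C'$ depends only on $\mathcal E$. Hence the inequality $\mathcal H_N\le\mathcal H_N(0)+1$ bounds $\|v\|_*$ by a constant that depends only on $a$.

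Take $C_0$ larger than this constant, and then take $c_0$ small. By continuity, $\|v\|_*\le C_0$ for $t\le c_0N^3$.

Conservation of $\mathcal E$ gives the estimate of $\langle|u|^2\rangle$. Finally, $\sec s-1\ge s^2/2$ gives $\mathcal H(u)\le\mathcal H_N+O(h)$, while $\mathcal H_N(0)=\mathcal H(u_0)+O(h^2)$. This proves (E1).

**Proof of (E2) and (E3).** We have $|4h^{-2}(\Omega_k-2)+k^2|\le Ch|k|^3$. Interpolation changes a function bounded in $H^1$ by $O(h)$ in $L^2$. So (1) becomes

$$u_\tau=iu_{xx}+2i|u|^2u+\tfrac{2i}3\big(e^{4it}u^3+3e^{-4it}|u|^2\bar u+e^{-8it}\bar u^3\big)+O_{H^{-2}}(h). \tag{16}$$

The gradient of $\Delta$ consists of entries of the monodromy matrix $\mathcal M(x)$ based at $x$. This matrix is periodic and satisfies $\mathcal M'=[U,\mathcal M]$, where $U$ is the matrix in (4). On bounded subsets of $H^1$, the gradient is therefore bounded in $H^2$ and Lipschitz from $L^2$ to $L^\infty$.

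The NLS terms in (16) do not change $\Delta$, and the remainder contributes $O(h)$ to $d\Delta/d\tau$. During a $t$-interval of length $\pi/2$, the function $u$ changes by $O(h)$ in $L^2$, and each exponential in (16) has zero mean. Such an interval has length $O(h^2)$ in $\tau$. So $\Delta$ changes by $O(h^3)$ on each complete interval, and by $O(h^2)$ on an incomplete one. This proves (E2).

By (E1) and (16), the functions $u$ are bounded in $H^1$ and uniformly Lipschitz in $\tau$ with values in $H^{-2}$. They are therefore precompact in the uniform norm on bounded $\tau$-intervals. The oscillating terms tend weakly to zero, so every limit solves (3). Bounded solutions of (3) are unique, by Gronwall's inequality in $L^2$. This proves (E3).

## Appendix B. The spectrum of the effective particle

Here $\rho=u_0=a+2g\cos x$ with $g=a/\sqrt2$, and $\sigma_j$ are the Pauli matrices.

**Preliminaries.** For real $\kappa$, the substitution $w=(f_2-f_1,f_1+f_2)$ turns (4) into

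$$f_1'=-(\rho+\kappa)f_2,\qquad f_2'=(\rho-\kappa)f_1. \tag{17}$$

Let $R_\pm(\cos\theta_\pm,\sin\theta_\pm)$ be the solution starting from $(1,0)$, with parameter $\pm\kappa$. Then $\theta_\pm(\pi)=\Theta(\pm\kappa)$. A second solution for the parameter $\kappa$ is $R_-(-\sin\theta_-,\cos\theta_-)$. The Wronskian and the reflection symmetry give

$$R_+R_-\cos(\theta_--\theta_+)=1,\qquad \Delta+2=4R_+(\pi)R_-(\pi)\cos\Theta(\kappa)\cos\Theta(-\kappa). \tag{18}$$

In particular, $\Delta$ is an even entire function of $\kappa$ and is real on both axes.

The bound $\lambda_1\ge\sqrt{\kappa^2+1/4}-(1+\sqrt2)a$ shows that $O_a$ is bounded. Together with $\Theta(0)=a\pi$, it also shows that the minimum in (7) exists and is at most $1/2$.

For $a\le1/2$ we have $-\frac12<\rho<\frac32$, so $\lambda_0<0<\lambda_2$. By (10),

$$-\pi/2<\Theta(\kappa)<3\pi/2\qquad(a\le1/2). \tag{19}$$

**Scalar monodromy.** *If the monodromy of (4) is $\pm I$ for some complex $\kappa$, then $2a$ is an integer.*

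We repeat the argument of [11], where (6) appears as the Josephson junction equation. With $\zeta=e^{ix}$, a constant change of basis gives

$$\frac{dw}{d\zeta}=\Big[\Big(g+\frac a\zeta+\frac g{\zeta^2}\Big)\sigma_3-\frac{i\kappa}\zeta\sigma_1\Big]w .$$

Infinity is an irregular singular point of rank one, with distinct leading eigenvalues. The monodromy is therefore conjugate to the product of $e^{\pm2\pi ia\sigma_3}$, an upper unipotent Stokes matrix and a lower unipotent Stokes matrix. Such a product is scalar only if both Stokes matrices equal $I$ and $e^{2\pi ia}=\pm1$.

**A property of $\theta_-$.** Suppose that $\kappa>0$ and $\Theta(-\kappa)\ge\pi/2$. Let $x_1$ be the first point where $\theta_-=\pi/2$. At this level $\theta_-'=\rho-\kappa$, which is strictly decreasing in $x$. So $\theta_-$ cannot fall below $\pi/2$ and later return. Hence $x_1<\pi$, and

$$\rho>\kappa\ \text{ on }[0,x_1),\qquad\theta_-\ge\pi/2\ \text{ on }[x_1,\pi]. \tag{20}$$

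**Proof of (S1).** Suppose $Kf=\rho f$ with $\langle f^2\rangle=1$. Since $\rho^2\le2a\rho+a^2$,

$$\kappa^2+\tfrac14\le\langle(Kf)^2\rangle\le2a\langle\rho f^2\rangle+a^2 .$$

Thus $\partial_a\lambda_1=-\langle\rho f^2\rangle/a<0$ at every zero of $\lambda_1$ with $a\le1/2$ and $\kappa\ne0$. For $\kappa=0$ we have directly $\lambda_1=\frac12-a$. So $O_a$ increases with $a\le1/2$, and it is nonempty exactly when $a>a_*$.

Next we show that $\Theta(-\kappa)<\pi/2$ for $\kappa>0$ and $a\le1/2$. Otherwise (20) holds, and $\theta_-$ increases on $[0,x_1]$. Its speed $\rho+\kappa\cos2\theta_-$ is greater at an angle $s<\pi/4$ than at the angle $\pi/2-s$. Hence $\int_0^{x_1}\cos2\theta_-\,dx<0$.

It follows that $\theta_-(x_1)<\Phi(x_1)$, where $\Phi(x)=\int_0^x\rho$. Now $\Phi\le a(3\pi/4+1)<3\pi/4$, and $(\theta_--\Phi)'\le0$ while $\pi/2\le\theta_-\le3\pi/4$. So $\theta_-<\Phi$ on $[x_1,\pi]$. This gives $\Theta(-\kappa)<a\pi\le\pi/2$, a contradiction.

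Therefore $O_a\subset(0,\infty)$, and (18) and (19) show that all its points are confining.

**Proof of (S2).** Let $a>1/2$, so that $0\in O_a$. Suppose no confining value exists. Put $\kappa=\sup\{|\kappa'|:\kappa'\in O_a\}>0$. The set $O_a$ is open and the zeros of $\Delta+2$ are isolated. Approaching the supremum through points of $O_a$ that avoid these zeros, we find

$$\Theta(\kappa)=\Theta(-\kappa)=\pi/2 .$$

Both solutions of (17) are then antiperiodic. So $2a$ is an integer, and $a\ge1$. From $\pi/2=\Theta(\kappa)\ge(a-\kappa)\pi$ we get $\kappa\ge a/2$, and hence $\rho+\kappa>0$ everywhere. Thus $\theta_+$ can cross $\pi/2$ only upwards, and $\theta_+<\pi/2$ on $[0,\pi)$.

Put

$$Z=R_+R_-\sin(\theta_--\theta_+),\quad Y=R_+R_-\sin(\theta_-+\theta_+),\quad V=R_+R_-\cos(\theta_-+\theta_+).$$

By (17), $Z'=2\kappa V$ and $Y'=2\rho V$. Both $Y$ and $Z$ vanish at $0$ and $\pi$. Consequently

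$$\int_0^\pi\rho'Z\,dx=-\int_0^\pi\rho Z'\,dx=-\kappa\int_0^\pi Y'dx=0. \tag{21}$$

By (18), $|\theta_--\theta_+|<\pi/2$. So (20) gives $Z>0$ on $[x_1,\pi)$. On $[0,x_1]$ both angles increase and their sum stays in $[0,\pi]$. There $Z'$ changes sign at most once, from positive to negative, and so $Z\ge0$. Since $\rho'<0$ on $(0,\pi)$, this contradicts (21).

**Critical points.** *For $0<a<1/2$, all critical points of $\Delta$ are real or imaginary. At most one, counted with multiplicity, lies on $\kappa>0$.*

Put $\kappa=-i\xi$ with $\xi$ real. If $k$ is a periodic eigenvalue of the self-adjoint operator $L=-i\partial_x+\xi\sigma_3-\rho\sigma_2$, then $\Delta=2\cos2\pi k$.

For an integer $j\ge2$, take $\xi_j=\sqrt{j^2/4-a^2}$. A constant unitary transformation brings $L$ to

$$-i\partial_x+\tfrac j2\sigma_3+2g\cos x\,(c_3\sigma_3+c_1\sigma_1),\qquad c_1^2+c_3^2=1 .$$

Use the trial function $\psi=(1,0)+\psi_1$, where

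$$\psi_1=\Big(-2igc_3\sin x,\ \ gc_1\Big[\frac{e^{ix}}{j-1}+\frac{e^{-ix}}{j+1}\Big]\Big).$$

Then $\langle|\psi|^2\rangle\ge1$, and

$$\langle|(L-\tfrac j2)\psi|^2\rangle=4g^2\langle|\psi_1|^2\cos^2x\rangle\le4g^4\big(\tfrac12c_3^2+\tfrac{13}{18}c_1^2\big)\le\tfrac{13}{18}a^4<\tfrac1{16}.$$

So $L$ has an eigenvalue closer than $1/4$ to $j/2$. It follows that $(-1)^j\Delta>0$ at $\xi_j$, uniformly in $j$.

There is also a point $\xi_1\in[0,\xi_2)$ where $\Delta\le0$. If $a\ge1/4$, take $\xi_1=0$, where $\Delta=2\cos2\pi a$. If $a<1/4$, take $\xi_1=\sqrt{1/4-a^2}$ and the trial function $(1,0)$, whose residual has norm $a$.

As $|\xi|\to\infty$ one has $\Delta=2\cos2\pi\xi+o(e^{2\pi|\operatorname{Im}\xi|})$. For large $n$, the disc $|\xi|<n/2+1/4$ thus contains exactly $2n+1$ critical points (see also [10, Lemma 2.1]).

The alternation of signs, and the smallness of $\Delta$ at $\xi=n/2+1/4$, give $n-1$ distinct positive critical points in this disc. Evenness gives their negatives and the point $0$. Only one pair $\pm\xi$ remains. It is invariant under conjugation, so it is real or imaginary. This proves the claim.

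**Proof of (S3).** A multiple zero of $\Delta^2-4$ is a critical point of $\Delta$, so it lies on one of the axes.

For imaginary $\kappa$, including $0$, the monodromy belongs to $SU(2)$. Then $\Delta=\pm2$ would make it scalar, which is impossible for $0<a<1/2$.

For real $\kappa$ and $a<a_*$, (7) and (19) give $|\Theta(\pm\kappa)|<\pi/2$. So $\Delta>-2$ by (18). Finally, $\Delta\to+\infty$ as $\kappa\to+\infty$. The only possible positive critical point is therefore a minimum, at which $\Delta<\Delta(0)<2$. This proves (S3).

## Appendix C. The value of the threshold

Use the basis $\cos nx,\ \sin nx$ with $n=\frac12,\frac32,\dots$. The operator $K-u_0$ is block tridiagonal. Its off-diagonal blocks are $-gI$. Its diagonal blocks are $\kappa\sigma_3+n\sigma_1-a$, with $\kappa$ replaced by $\kappa-g$ in the first block.

Let $a\le0.433$, so that $g^2<0.094$ and $\|u_0\|_\infty<1.05$. The tail of the matrix starting at $n\ge3/2$ has an inverse of norm at most $1/(n-1.05)$. The Schur complements therefore satisfy

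$$\Sigma_n=\kappa\sigma_3+n\sigma_1-a-g^2\Sigma_{n+1}^{-1},$$

with the same replacement at $n=1/2$.

The matrix $\Sigma_{1/2}$ is singular exactly when $\lambda_1=0$, and its smaller eigenvalue is always negative. Its larger eigenvalue has the sign of $\lambda_1$. Indeed, both are positive at $a=0$, and at a common zero their derivatives in $a$ are positive multiples of $-\langle u_0f^2\rangle<0$.

Now drop the term $g^2\Sigma_{7/2}^{-1}$, whose norm is below $0.04$. With or without this term, $\|\Sigma_{5/2}^{-1}\|\le1/2$ and $\|\Sigma_{3/2}^{-1}\|\le1$. By the resolvent identity, $\Sigma_{1/2}$ changes by at most

$$0.094^2\cdot\tfrac14\cdot0.04<10^{-4}.$$

The truncated matrix is $x\sigma_3+y\sigma_1-z$, where

$$s_1=\frac{g^2}{\kappa^2+25/4-a^2},\qquad(x',y',z')=\big(\kappa(1-s_1),\ \tfrac32-\tfrac52s_1,\ a(1+s_1)\big),$$

$$s_2=\frac{g^2}{x'^2+y'^2-z'^2},\qquad(x,y,z)=\big(\kappa-g-s_2x',\ \tfrac12-s_2y',\ a+s_2z'\big).$$

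Its larger eigenvalue is $\ell=\sqrt{x^2+y^2}-z$. So $\lambda_1$ has the sign of $\ell$ whenever $|\ell|>10^{-4}$. Substitution gives the following values, rounded in the last digit.

| $a$ | $\kappa$ | $s_1$ | $s_2$ | $x$ | $y$ | $z$ | $\ell$ |
|---|---|---|---|---|---|---|---|
| 0.4195 | 0.27 | 0.014315 | 0.043266 | −0.03815 | 0.43665 | 0.43791 | +0.0004 |
| 0.4195 | 0.30 | 0.014275 | 0.042909 | −0.00932 | 0.43717 | 0.43776 | −0.0005 |
| 0.433 | 0.44 | 0.014984 | 0.043935 | 0.11478 | 0.43574 | 0.45231 | −0.0017 |

Hence $0.30\in O_{0.4195}$, $0.44\in O_{0.433}$ and $a_*<0.4195$.

The boundary points of $O_{0.4195}$ are positive zeros of $\Delta+2$. By Appendix B and Rolle's theorem there are at most two, so this set is an interval. The first row then gives $O_{0.4195}\subset(0.27,\infty)$.

Finally, take $a=0.4184$ and any $\kappa\ge0.27$. Then $s_1<0.01424$, and so

$$y'-z'>1.04,\qquad \frac{x'^2}{y'+z'}>0.0369 .$$

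Since $g^2<0.08753$,

$$\ell\ge y-z=\tfrac12-a-\frac{g^2}{y'-z'+x'^2/(y'+z')}>0.0816-\frac{0.08753}{1.0769}>3\cdot10^{-4}.$$

Thus $\lambda_1>0$ for all these $\kappa$.

Suppose that $a_*\le0.4184$, and let $\kappa$ attain the minimum in (7). By the proof of (S1), $\lambda_1\le0$ at $a=0.4184$ for this $\kappa$, and $\kappa\in O_{0.4195}\subset(0.27,\infty)$. This contradicts the last estimate and proves (S4).
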